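\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\pf}{{\it Proof.} }
\newcommand{\epf}{\hfill $\Box$\par\medskip}

\begin{document}

\title[Subgroup conjugacy without hyperbolicity]{On elementwise conjugacy and subgroup conjugacy separability without hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_1$ be a quasiconvex subgroup of a graph product of hyperbolic groups. We prove that every subgroup which is elementwise conjugate into $H_1$ is virtually conjugate into $H_1$, and that one suitable element suffices to test this. The same follows for convex subgroups of virtually special cubulated groups. We also prove that the latter groups, hyperbolic or not and with torsion allowed, are hereditarily conjugacy separable, and that finite quotients detect conjugacy and into-conjugacy of their convex subgroups. All these statements fail for a certain group whose Cayley graph is a product of two trees.
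\end{abstract}

\maketitle

\section{Introduction}

A subgroup $H_2$ of a group $G$ is {\it elementwise conjugate into} a subgroup $H_1$ if for each $h\in H_2$ there is $g\in G$ with $h^g=g^{-1}hg\in H_1$.

Bogopolski and Bux~\cite[Theorem A]{BB1} proved that if $G$ is hyperbolic and $H_1$ is quasiconvex, then this condition forces a finite index subgroup of $H_2$ to be conjugate into~$H_1$. As they note in~\cite{BB2}, the statement is also contained in earlier work of Minasyan~\cite{M1}. It was extended to relatively quasiconvex $H_1$ and nonparabolic $H_2$ in relatively hyperbolic groups in~\cite{BB2}. Abbott and Hull~\cite[Theorem 5.1 and the comment after it]{AH} treat stable $H_1$ when $H_2$ contains a loxodromic WPD element. In all these results, an infinite $H_2$ has an element whose centralizer in $G$ is virtually cyclic.

The application in~\cite{BB1} is that finite quotients detect conjugacy of quasiconvex subgroups in torsion-free hyperbolic $\mathcal{QVH}$-groups. Chagas and Zalesskii~\cite{CZ1,CZ2} allow torsion, provided that the subgroups are infinite or soluble; see~\cite{BZ} for more on finite $p$-subgroups and soluble subgroups. Minasyan and Zalesskii~\cite{MZ} proved that hyperbolic virtually compact special groups are conjugacy separable (CS), and left the non-hyperbolic case open. Some relatively hyperbolic groups are treated in~\cite{CRZ}, and some Coxeter groups in~\cite{CMi}.

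We remove hyperbolicity and the restrictions on torsion. The following terminology will be used.

\begin{enumerate}
\item[(1)] Let $\Gamma$ be a finite simplicial graph with vertex set $V$. The {\it graph product} of groups $G_v$, $v\in V$, is their free product modulo the relations $[G_u,G_v]=1$ for adjacent $u,v$. We fix a finite generating set in each $G_v$ and use the word metric $d$ of the union of these sets. A subset is {\it $\epsilon$-quasiconvex} if all vertices of all geodesics between its points lie within $\epsilon$ of it, and {\it quasiconvex} if this holds for some~$\epsilon$.

\medskip
\item[(2)] Let $H_1,H_2\leqslant G$. An element $h\in H_2$ is {\it $H_1$-generic} if every $g\in G$ which conjugates a positive power of $h$ into $H_1$ conjugates a finite index subgroup of $H_2$ into $H_1$.

\medskip
\item[(3)] A {\it cubulated group} is a group with a proper cocompact cubical action on a CAT(0) cube complex. It is {\it virtually special} if some finite index subgroup acts freely and with special quotient in the sense of~\cite{HW1}. A subgroup is {\it convex} if it acts cocompactly on a nonempty invariant convex subcomplex.

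\medskip
\item[(4)] A cubulated group is {\it convex-SCS} if non-conjugate convex subgroups have non-conjugate images in some finite quotient. It is {\it convex-SICS} if, whenever an arbitrary subgroup $H_2$ is not conjugate into a convex subgroup $H_1$, the same is true of their images in some finite quotient. A property holds {\it hereditarily} if it holds for all subgroups of finite index.
\end{enumerate}

\medskip
The case of a one-vertex graph in our main theorem contains~\cite[Theorem A]{BB1}.

\medskip
{\bf Theorem A.} (see Theorem~\ref{main})
{\it Let $G$ be a graph product of hyperbolic groups and let $H_1\leqslant G$ be quasiconvex. Then every subgroup $H_2\leqslant G$ has an $H_1$-generic element. In particular, if each element of $H_2$ has a positive power that is conjugate into $H_1$, then some finite index subgroup of $H_2$ is conjugate into $H_1$.}

\medskip
{\bf Corollary B.} (see Corollary~\ref{corB})
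{\it Let $H_1$ be a convex subgroup of a virtually special cubulated group $G$. There is a number $n$ such that every $H_2\leqslant G$ which is elementwise conjugate into $H_1$ has a subgroup of index at most $n$ which is conjugate into $H_1$.}

\medskip
These statements say nothing about finite $H_2$. A separate argument, which handles all finite groups, gives the following.

\medskip
{\bf Theorem C.} (see Corollary~\ref{corC} and Lemma~\ref{examples})
{\it Every virtually special cubulated group is hereditarily CS, hereditarily convex-SICS and hereditarily convex-SCS. This applies to:
\begin{enumerate}
\item[(1)] All hyperbolic $\mathcal{QVH}$-groups. Here all quasiconvex subgroups, including the finite ones, are convex.
\item[(2)] Finitely generated Coxeter groups without irreducible affine standard subgroups of rank at least $3$.
\item[(3)] Right-angled Artin groups and their split extensions by finite groups of graph automorphisms.
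\end{enumerate}}

\medskip
The conclusion of Corollary B does not mention finite quotients, so one may hope that it holds in every cubulated group, at least for finitely generated $H_2$ and without a bound on the index. It does not.

\medskip
{\bf Theorem D.} (see Theorem~\ref{counter})
{\it There is a torsion-free group $G$, acting simply transitively on the vertices of a product of two regular trees, with convex free subgroups $H_1<H_2$ of ranks $3$ and $4$ such that $H_2$ is elementwise conjugate into $H_1$, but no finite index subgroup of $H_2$ is conjugate into $H_1$. The groups $H_1$ and $H_2$ have the same image in every finite quotient of $G$.}

\medskip
{\bf Remark.} (1) The group in Theorem D has the same unlabelled Cayley graph as a direct product of two free groups, for which Theorem A holds. Thus Theorem A is not a consequence of the geometry of the Cayley graph alone.

(2) Theorem A covers groups such as $F_2\times F_2$, about which \cite{BB2} and \cite{AH} give no information, but it does not contain the results of these two papers.

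(3) In Theorem C the whole group must act on the cube complex. For hyperbolic groups this is no restriction. We do not settle the question of~\cite{MZ} for arbitrary abstract finite extensions of compact special groups.

\medskip
Sections 2--4 prepare the tools: parabolic subgroups, a profinite property DC which implies the separability statements, and virtual retractions. In Section 5 we derive Corollary B and Theorem C from Theorems~\ref{main} and~\ref{DC}. These two theorems are proved, independently of each other, in Sections 6 and~7. Section 8 contains the example for Theorem D.

\section{Quasiconvex subgroups and parabolic subgroups}

Let $G$ be a graph product of nontrivial hyperbolic groups $G_v$, and put $|g|=d(1,g)$. We write $\lk v$ for the set of neighbours of $v$, and $\st v=\lk v\cup\{v\}$. For $I\subseteq V$, let $G_I=\langle G_v : v\in I\rangle$ and let $\rho_I:G\to G_I$ be the retraction killing the other vertex groups. Conjugates of the groups $G_I$ are called {\it parabolic}.

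A {\it syllable of type $v$} is a nontrivial element of $G_v$. A product of syllables is {\it reduced} if it does not contain two syllables of one type $v$ such that all syllables between them have types in $\lk v$. A {\it shuffle} is a sequence of interchanges of consecutive syllables, or letters, of adjacent types. By~\cite{Gr}, the reduced expression $g_1\cdots g_n$ of an element $g$ is unique up to shuffles. Any expression can be reduced by shuffling and merging syllables. Hence $|g|=\sum|g_i|$, and the geodesic words for $g$ are the shuffles of words $w_1\cdots w_n$, where $w_i$ is a geodesic word for $g_i$ in its vertex group.

\begin{thm}\label{parab}{\rm \cite[Section 3]{AM}}
Intersections of parabolic subgroups are parabolic, and chains of parabolic subgroups have bounded length.
\end{thm}

\begin{lem}\label{stable}
For all $\epsilon,r$ there is $r'$ such that, if $C\subseteq G$ is $\epsilon$-quasiconvex, then each geodesic with endpoints within $r$ of $C$ stays within $r'$ of $C$.
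\end{lem}

\pf We can move the endpoints into $C$ one edge at a time. So it suffices to find $\kappa$ such that, for each letter $s$, say of type $v$, every vertex $p$ of a geodesic from $1$ to $g$ is within $\kappa$ of some geodesic from $1$ to $gs$.

Let the label $W$ of the given geodesic be a shuffle of $w_1\cdots w_n$ as above. If $g_1\cdots g_ns$ is reduced, then $Ws$ is geodesic and we are done. Otherwise we may assume that $g_n\in G_v$. Write $W=W'W''$, where $W'$ represents $p$. This splits $w_n$ as $w'w''$. Let $U',U''$ be obtained from $W',W''$ by deleting the letters of $w_n$. Every letter of $U'U''$ which follows a letter of $w_n$ in $W$ has type in $\lk v$. Therefore $p=U'w'$, and $U''$ commutes with $G_v$ unless $w'$ is empty.

As $G_v$ is hyperbolic, there is a geodesic word $z'z''$ for $g_ns$ with $d(w',z')\leqslant\kappa$, where $\kappa$ depends only on the hyperbolicity constants. We take $z'$ empty if $w'$ is empty. Then $U'z'U''z''$ is a geodesic word for $gs$, and $d(p,U'z')\leqslant\kappa$. \epf

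\begin{lem}\label{helly}
Let $H\leqslant G$ be quasiconvex and let $P_1,\dots,P_m$ be parabolic. For each $r$ there is $r'$ such that every left coset $C$ of $H$ with $d(C,P_i)\leqslant r$ for all $i$ satisfies $d(C,\bigcap_iP_i)\leqslant r'$.
\end{lem}

\pf By Theorem~\ref{parab} we may assume that $m=2$. Below, ``bounded'' means bounded independently of $C$. Let $P_1=xG_Ix^{-1}$ and $P_2=yG_Jy^{-1}$. Choose $p\in xG_I$ and $q\in yG_J$ at bounded distance from $C$. Among the factorizations
$$p^{-1}q=azb,\qquad a\in G_I,\quad b\in G_J,\quad |z|\leqslant|x^{-1}y|,$$
choose one with the least total number of syllables in reduced expressions of $a,z,b$. The concatenation of these expressions is reduced. Indeed, of two syllables which could be merged, one would lie in $a$ or in $b$, and merging them in that factor would lower the total without increasing $|z|$.

Thus $pa\in xG_I$ lies on a geodesic from $p$ to $q$, and it is within $|z|$ of $qb^{-1}\in yG_J$. So $pa$ is at bounded distance from $P_1$, from $P_2$ and, by Lemma~\ref{stable}, from $C$. In particular, it lies in one of finitely many sets $P_1s_1\cap P_2s_2$. Each of these is empty or a right coset of $P_1\cap P_2$, and the claim follows. \epf

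\section{When density of conjugators implies SICS and SCS}

For a finitely generated residually finite group $G$, we denote by $\widehat G$ its profinite completion and by $\overline Y$ the closure of a subset $Y$ in $\widehat G$. A {\it virtual retract} of $G$ is a retract of a finite index subgroup. A virtual retract $H$ satisfies $\overline H=\widehat H$ and $\overline H\cap G=H$.

\begin{defn}{\rm Such a group $G$ has {\it dense conjugators} (DC) if, for every group $K$ and all homomorphisms $\varphi,\psi:K\to G$, the set
$$\{x\in\widehat G\mid \varphi(k)x=x\psi(k)\ \text{for all}\ k\in K\}$$
is the closure of its intersection with $G$.}
\end{defn}

\begin{lem}\label{DCretract}
The property DC passes to virtual retracts and implies CS.
\end{lem}

\pf It passes to a finite index subgroup $L$, because $\widehat L$ is open in $\widehat G$ and meets $G$ in $L$. Let $\rho:L\to H$ be a retraction and let $\varphi,\psi$ take values in $H$. A conjugator in $\widehat H$ is a limit of conjugators $x_i\in L$, and hence of the conjugators $\rho(x_i)\in H$. For CS take $K=\mathbb Z$. \epf

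The next argument is a version for subgroups of~\cite[Lemma 6]{RZ}.

\begin{lem}\label{DCsics}
Let $G$ have DC, let $H_1$ be a virtual retract of $G$, and let $H_2\leqslant G$.
\begin{enumerate}
\item[{\rm (1)}] If $H_2$ is conjugate into $H_1$ in every finite quotient, then it is so in $G$.
\item[{\rm (2)}] If $H_2$ is a virtual retract and is conjugate to $H_1$ in every finite quotient, then it is so in $G$.
\end{enumerate}
\end{lem}

\pf (1) Let $\rho:L\to H_1$ be a retraction with $|G:L|<\infty$, and extend it to $\widehat L$. By compactness, $H_2^\gamma\leqslant\overline{H_1}$ for some $\gamma\in\widehat G$. Write $\gamma=g\lambda$ with $g\in G$ and $\lambda\in\widehat L$. Then $H_2^g\leqslant\widehat L\cap G=L$, and $h^\lambda=\rho(h)^{\rho(\lambda)}$ for all $h\in H_2^g$. So the inclusion of $H_2^g$ and the restriction of $\rho$ to $H_2^g$ are conjugate in $\widehat L$. By DC they are conjugate in $L$.

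(2) By (1) we may assume that $H_2\leqslant H_1$. Their images in any finite quotient have the same order and thus coincide. Hence $H_2=\overline{H_2}\cap G=\overline{H_1}\cap G=H_1$. \epf

\section{Virtually special cubulated groups}

Let $A=A(\Gamma)$ be the right-angled Artin group of $\Gamma$, that is, the graph product of the infinite cyclic groups $\langle v\rangle$, $v\in V$. Let $S_\Gamma$ be its Salvetti complex and $X_\Gamma$ the universal cover, whose vertex set is $A$. If a finite group $F$ acts on $\Gamma$, not necessarily faithfully, then $A\rtimes F$ acts on $X_\Gamma$ by $af\cdot x=af(x)$. This action preserves the orientations of the edges $x\to xv$.

\begin{lem}\label{examples}
The groups listed in Theorem C are virtually special cubulated groups, and in case {\rm (1)} their quasiconvex subgroups are convex.
\end{lem}

\pf (1) Such a group is virtually compact special by theorems of Wise and Agol, see~\cite[Theorem 5.4]{BB1}. A hyperbolic group with a cubulated subgroup of finite index can itself be cubulated~\cite[Lemma 7.14]{W2}. The cubulation is virtually special~\cite[Theorem 1.1]{Ag}, and quasiconvex subgroups are convex~\cite[Theorem H]{Ha}.

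(2) The action on the Niblo--Reeves complex is proper~\cite{NR} and virtually special~\cite{HW2}. It is cocompact under the stated hypothesis~\cite{CMu}.

(3) Salvetti complexes are special~\cite{HW1}. \epf

The next two lemmas are equivariant forms of the embedding theorem and of the canonical completion and retraction of Haglund and Wise~\cite{HW1}. For virtually free groups, the existence of virtual retractions onto subgroups with torsion was proved by Minasyan~\cite{M4}.

\begin{lem}\label{embed}
Let $G$ be a virtually special cubulated group with cube complex $X$. Then $G$ embeds in some $A\rtimes F$ so that the cubical subdivision $X'$ embeds equivariantly in $X_\Gamma$ as a convex subcomplex. In particular, convex subgroups of $G$ are convex in $A\rtimes F$.
\end{lem}

\pf Choose a normal subgroup $N$ of finite index which acts freely, such that $Y=N\backslash X$ is special with two-sided hyperplanes. Put $F=G/N$. By~\cite{HW1} there is a local isometry $Y\to S_{\Gamma_0}$, where $\Gamma_0$ is the crossing graph of the hyperplanes of~$Y$. Let $\Gamma$ have the co-oriented hyperplanes as vertices, two being adjacent if the underlying vertices of $\Gamma_0$ are adjacent.

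Each edge of $Y'$ goes from the centre of a cube to the centre of one of its facets. Oriented in this way, it leaves a hyperplane of $Y$ perpendicularly, and so determines a vertex of $\Gamma$. This labelling defines an $F$-equivariant map $Y'\to S_\Gamma$, which factors as $Y'\to S'_{\Gamma_0}\to S_\Gamma$. The second factor is also a local isometry. Indeed, at the centre of the cube given by a clique $I$ there is exactly one edge for each co-orientation of each $v$ such that $I\cup\{v\}$ is a clique, and two such edges span a square precisely when their labels are adjacent.

Hence a lift $j:X'\to X_\Gamma$ is an embedding with convex image. We may assume that $j(x_0)=1$ for some vertex $x_0$. If $\bar g$ is the image of $g$ in $F$, then $j(gx)=j(gx_0)\,\bar g(j(x))$. So $g\mapsto j(gx_0)\bar g$ is a homomorphism for which $j$ is equivariant. It is injective since $N$ acts freely. \epf

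\begin{lem}\label{retract}
Every convex subgroup $H$ of $E=A\rtimes F$ is a virtual retract of $E$.
\end{lem}

\pf Let $Z\subseteq A$ be the vertex set of a convex subcomplex on which $H$ acts cocompactly. After conjugation, $1\in Z$. For $x\in Z$ and $v\in V$, the set $Z\cap x\langle v\rangle$ is an interval. It is finite or the whole line, because the $v$-edges define a partial injection of the finite set $(H\cap A)\backslash Z$. Put $x*v=xv$, unless $x$ is the last point of this interval, in which case let $x*v$ be the first point.

For adjacent $u,v$, the set $Z\cap x\langle u,v\rangle$ is a product of two intervals, so the permutations $*u$ and $*v$ commute. We obtain a right action of $A$ on $Z$. Following a path in $Z$ shows that $1*a=a$ for $a\in Z$. The formula
$$xf*af'=(x*f(a))\,ff'$$
extends it to a right action of $E$ on the subset $ZF\subseteq E$. An element $h\in H$ with image $\bar h\in F$ takes $v$-intervals to $\bar h(v)$-intervals, so $h\cdot(x*a)=(h\cdot x)*\bar h(a)$. Therefore the action of $E$ commutes with left multiplication by $H$. Since $H\backslash ZF$ is finite, $L=\{e\in E\mid 1*e\in H\}$ is a subgroup of finite index. The map $e\mapsto 1*e$ is a homomorphism $L\to H$ which is the identity on $H$. \epf

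We shall need the following known facts.

\begin{thm}\label{raag}
Let $A$ be a right-angled Artin group.
\begin{enumerate}
\item[{\rm (1)}] $A$ is hereditarily CS and has unique roots {\rm \cite[Theorem 1.1, Lemma 6.3]{M2}}.
\item[{\rm (2)}] The product of two convex subgroups of $A$ is closed in the profinite topology {\rm \cite[Theorem A.1]{Re}}.
\item[{\rm (3)}] The centralizer of any $Y\subseteq A$ is the centralizer of a finite subset of $Y$. It is convex, and it is conjugate to a subgroup $M\times A_I$, where $M$ is free abelian of finite rank {\rm (see \cite[Theorem 3.12]{DKR} and \cite[Section 3]{Fi})}.
\end{enumerate}
\end{thm}

\section{Corollaries}

Here we assume Theorem~\ref{main}, which extends Theorem A to finite index overgroups, and Theorem~\ref{DC}, which says that $A\rtimes F$ has DC.

\begin{cor}\label{corB}
Let $H_1$ be a convex subgroup of a virtually special cubulated group $G$. There is a finite index subgroup $N\leqslant G$ such that $H_2\cap N$ is conjugate into $H_1$ whenever $H_2\leqslant G$ is elementwise conjugate into $H_1$.
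\end{cor}

\pf Embed $G$ in $E=A\rtimes F$ by Lemma~\ref{embed}. By Lemma~\ref{retract}, there is a retraction $\rho:L\to H_1$ with $|E:L|<\infty$. Choose a finite index normal subgroup $N$ of $G$ with $N\leqslant A\cap L$ and $\rho(N)\leqslant A$.

The group $H_1\cap A$ is at finite Hausdorff distance from a convex subcomplex, so it is quasiconvex in $A$ by Lemma~\ref{stable}. By Theorem~\ref{main}, $H_2$ has an $H_1$-generic element $h$. Take $g\in G$ with $h^g\in H_1$. Then each $y\in(H_2\cap N)^g$ has a positive power $y^m$ in $H_1$. Thus $\rho(y)^m=y^m$, and uniqueness of roots in $A$ gives $y=\rho(y)\in H_1$. \epf

\begin{cor}\label{corC}
A virtually special cubulated group $G$ has DC. It is hereditarily CS, hereditarily convex-SICS and hereditarily convex-SCS.
\end{cor}

\pf The hypothesis passes to finite index subgroups, so it suffices to consider $G$ itself. By Lemmas~\ref{embed} and~\ref{retract}, $G$ is a virtual retract of some $A\rtimes F$. By Theorem~\ref{DC} and Lemma~\ref{DCretract}, it has DC and is CS. Its convex subgroups are virtual retracts of $A\rtimes F$, and hence of $G$. Now apply Lemma~\ref{DCsics}. \epf

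\section{Graph products and generic elements}

We shall let $H_2$ act on one hyperbolic graph for each vertex of $\Gamma$. To find an element which behaves well in all these actions at once, we use the following notion of smallness. It is the vanishing of the Solecki submeasure studied in~\cite{Ba}.

\begin{defn}{\rm A conjugation invariant subset $N$ of a group $K$ is {\it negligible} if for each $\eta>0$ there are $f_1,\dots,f_r\in K$, $r\geqslant1$, such that, for every $g\in K$, at most $\eta r$ indices $i$ satisfy $gf_i\in N$.}
\end{defn}

Clearly $K$ itself is not negligible, and the kernel of an epimorphism $K\to\mathbb Z$ is negligible.

\begin{lem}\label{union}
The union of two negligible sets is negligible.
\end{lem}

\pf Let $(f_i)$ and $(f'_j)$ work for $N$ and $N'$ with the constant $\eta$. For fixed $i$, the proportion of $j$ with $gf_if'_j\in N'$ is at most $\eta$. For fixed $j$, the proportion of $i$ with $gf_if'_j\in N$, equivalently with $f'_jgf_i\in N$, is at most $\eta$. So the family $(f_if'_j)$ works for $N\cup N'$ with the constant $2\eta$. \epf

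Let $K$ act on a hyperbolic graph $\mathcal X$, not necessarily locally finite, with base vertex $o$. Let $\Lambda\subseteq\partial\mathcal X$ be the limit set. We write $k^+$ and $k^-$ for the attracting and repelling points of a loxodromic element $k$. The action is {\it of general type} if $K$ has two loxodromic elements without a common fixed point. We use three standard facts, see~\cite[Chapters 6 and 7]{DSU}.

\begin{enumerate}
\item[(H1)] If $k$ is loxodromic, then $k^n\to k^+$ uniformly outside each neighbourhood of $k^-$ in $\mathcal X\cup\partial\mathcal X$.
\item[(H2)] If the action is of general type, then $\Lambda$ has no isolated points, and the pairs $(k^+,k^-)$ are dense in $\Lambda\times\Lambda$.
\item[(H3)] Let $U,U'$ be neighbourhoods of distinct boundary points. These points have neighbourhoods $W,W'$ in $\mathcal X\cup\partial\mathcal X$ such that every $k$ with $ko\in W$ and $k^{-1}o\in W'$ is loxodromic, with $k^+\in U$ and $k^-\in U'$.
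\end{enumerate}

Fact (H3) is the local-to-global principle for the broken line through the points $k^no$: as $W$ and $W'$ shrink, the Gromov product $(ko,k^{-1}o)_o$ stays bounded, while the distance from $o$ to $ko$ tends to infinity.

\begin{lem}\label{pingpong}
Suppose that the action is of general type, and let $U,U'\subseteq\Lambda$ be disjoint nonempty open sets. Outside a negligible set, every element of $K$ is conjugate in $K$ to a loxodromic $k$ with $k^+\in U$ and $k^-\in U'$.
\end{lem}

\pf Choose a loxodromic $b\in K$ with $b^+\in U$, $b^-\in U'$, and neighbourhoods $W,W'$ of $b^+,b^-$ as in (H3). Choose a loxodromic $c\in K$ fixing neither of $b^\pm$, and fix $m\geqslant1$. There are neighbourhoods $O^\pm$ of $b^\pm$ in $\mathcal X\cup\partial\mathcal X$ such that $cO^+,\dots,c^mO^+$ are pairwise disjoint, and so are $cO^-,\dots,c^mO^-$. By (H1), for some $n$ we have $b^n(\mathcal X\setminus O^-)\subseteq W$ and $b^{-n}(\mathcal X\setminus O^+)\subseteq W'$.

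Put $f_{ij}=c^ib^{2n}c^{-j}$ for $1\leqslant i,j\leqslant m$. For $g\in K$, the element $gf_{ij}$ is conjugate to $k=b^nc^{-j}gc^ib^n$. We have $ko\in W$ unless $gc^ib^no\in c^jO^-$, and for each $i$ this excludes at most one $j$. Similarly, $k^{-1}o\in W'$ unless $g^{-1}c^jb^{-n}o\in c^iO^+$, and for each $j$ this excludes at most one $i$. So at most $2m$ of the $m^2$ pairs are exceptional. \epf

\begin{lem}\label{traces}
In the situation of Lemma~\ref{pingpong}, let $\mathcal L$ be a $K$-invariant family of proper closed subsets of $\Lambda$. Suppose that the members of $\mathcal L$ which meet both $U$ and $U'$ have only finitely many different intersections with $U$. Then, outside a negligible set, every $k\in K$ is loxodromic and no member of $\mathcal L$ contains both $k^+$ and $k^-$.
\end{lem}

\pf Assume that some $L\in\mathcal L$ has nonempty interior in $\Lambda$. Take a loxodromic $k$ with $k^-$ in this interior and $k^+\in U$. The sets $O_n=k^n(\Lambda\setminus L)$ are infinite and shrink to the point $k^+$. Hence infinitely many of them are distinct proper subsets of $U$. The corresponding sets $k^nL$ meet $U$ and $U'$ and have distinct intersections $U\setminus O_n$ with $U$, a contradiction.

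So all members of $\mathcal L$ are nowhere dense. Removing finitely many of them from $U$, we get a nonempty open set $U_0$ such that no member of $\mathcal L$ meets both $U_0$ and $U'$. Apply Lemma~\ref{pingpong} to $U_0$ and $U'$. \epf

Now let $G$ be as in Section 2. For $v\in V$, let $T_v$ be the Bass--Serre tree of the splitting
$$G=G_{V\setminus\{v\}}\ast_{G_{\lk v}}G_{\st v},\qquad G_{\st v}=G_v\times G_{\lk v}.$$
We call $K\leqslant G$ {\it tame} if for each $v$ one of the following holds:
\begin{enumerate}
\item[(a)] a conjugate of $K$ lies in $G_{V\setminus\{v\}}$;
\item[(b)] a conjugate of $K$ lies in $G_{\st v}$, and its projection to $G_v$ is infinite cyclic or non-elementary;
\item[(c)] the action of $K$ on $T_v$ is of general type, or $K$ acts on a line of $T_v$ by translations, not all trivial.
\end{enumerate}
Each of these conditions passes to subgroups of finite index.

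\begin{lem}\label{tame}
Every subgroup $K\leqslant G$ has a tame subgroup of finite index.
\end{lem}

\pf It suffices to treat one vertex $v$. If $K$ fixes a vertex of $T_v$, then a finite index subgroup satisfies (a) or (b). If $K$ fixes no vertex but preserves a line, then a subgroup of index at most $2$ satisfies (c). In the remaining cases the action is of general type, or $K$ fixes an end.

Suppose that $K$ fixes the end of a ray. Translation towards this end defines a homomorphism $\beta:K\to\mathbb Z$, and each element of $\ker\beta$ fixes a subray. The pointwise stabilizers in $G$ of the subrays form an ascending chain of parabolic subgroups. By Theorem~\ref{parab}, one subray is fixed by all of $\ker\beta$. So $K$ acts through a cyclic group on the nonempty fixed subtree of $\ker\beta$. Thus $K$ fixes a vertex or preserves a line. \epf

\begin{prop}\label{onevertex}
Let $H\leqslant G$ be $\epsilon$-quasiconvex, let $K\leqslant G$ be tame, and let $v\in V$. There are a parabolic subgroup $P\leqslant\ker\rho_{\{v\}}$ and a negligible set $N\subseteq K$ with the following property. If a left coset $C$ of $H$ is invariant under a positive power of some $k\in K\setminus N$, then $\sup_{y\in K}d(yC,P)<\infty$.
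\end{prop}

\pf The statement is unaffected by conjugating $K$. In case (a) we may assume that $K\leqslant P:=G_{V\setminus\{v\}}$, and we take $N=\emptyset$.

In the other two cases we shall choose a hyperbolic graph $\mathcal X$ with an action of $K$ and a $K$-equivariant map $\tau:G\to\mathcal X$. Let $\Lambda$ be the limit set of $K$, and let $\Lambda(C)$ be the intersection of $\Lambda$ with the closure of $\tau(C)$. We shall also choose $P$, a number $R$, and disjoint nonempty open sets $U,U'\subseteq\Lambda$ such that, for all left cosets $C$ of $H$,
\begin{enumerate}
\item[(i)] if $\Lambda(C)$ meets both $U$ and $U'$, then $d(C,P)\leqslant R$;
\item[(ii)] $\Lambda(zC)\cap U=\Lambda(C)\cap U$ for all $z\in P$.
\end{enumerate}

\medskip
{\bf Case (b).} We may assume that $K\leqslant G_{\st v}$. Let $\mathcal X$ be the Cayley graph of $G_v$ and let $P=G_{\lk v}$. Each $g\in G$ can be written as $g=ar$, where $a\in G_{\st v}$ and no reduced expression of $r$ begins with a syllable of type in $\st v$. This factorization is unique, because the concatenation of reduced expressions of an element of $G_{\st v}$ and of such an $r$ is reduced. Put $\tau(g)=\rho_{\{v\}}(a)$. This map is $G_{\st v}$-equivariant and $P$ acts trivially on $\mathcal X$, which gives (ii).

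Choose $U,U'$ with disjoint closures. There is $R_0$, depending only on $U$ and $U'$, such that if $\Lambda(C)$ meets both, then $C$ has elements $g=ar$ and $g'=a'r'$ for which $\tau(g)\neq\tau(g')$ and a geodesic between these two points passes through a vertex $t$ with $|t|\leqslant R_0$. Write $a^{-1}a'=sl$ with $s=\tau(g)^{-1}\tau(g')$ and $l\in P$.

The concatenation $r^{-1}\cdot s\cdot l\cdot r'$ is reduced. Indeed, two syllables which could be merged would have type in $\st v$, either because one of them belongs to $sl$ or because $s$ stands between them. Then $r$ or $r'$ could begin with a syllable of this type. Therefore some geodesic from $g$ to $g'$ passes through $a\tau(g)^{-1}t\in Pt$. This proves (i) with $R=R_0+\epsilon$.

\medskip
{\bf Case (c).} Let $\mathcal X=T_v$ and $\tau(g)=gG_{V\setminus\{v\}}$. Consider all nondegenerate finite segments of lines with both ends in $\Lambda$. By Theorem~\ref{parab}, we can choose such a segment $\sigma$ whose pointwise stabilizer $P$ in $G$ is minimal. This $P$ is parabolic and lies in a conjugate of $G_{\lk v}$. Let $U$ and $U'$ consist of the points of $\Lambda$ lying beyond the two endpoints of $\sigma$. Every line from $U$ to $U'$ contains $\sigma$, so by minimality it is fixed by $P$. Thus $P$ fixes $U$ pointwise. Since $\tau$ is $G$-equivariant, (ii) follows.

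If $\Lambda(C)$ meets $U$ and $U'$, then $\sigma\subseteq[\tau(g),\tau(g')]$ for some $g,g'\in C$. Let $g=g_0,\dots,g_m=g'$ be a geodesic in $G$. Consecutive edges $g_iG_{\lk v}$ of $T_v$ have a common vertex, so every edge $xG_{\lk v}$ of $\sigma$ occurs among them. Hence $C$ is within $\epsilon+|x|$ of the stabilizer $xG_{\lk v}x^{-1}$ of this edge. Lemma~\ref{helly} gives (i).

\medskip
Now we finish both cases together. If the action is not of general type, then $\Lambda$ has two points, and we let $N$ be the set of non-loxodromic elements. It is the kernel of an epimorphism onto $\mathbb Z$. Suppose that the action is of general type. The cosets $C$ with $d(C,P)\leqslant R$ form finitely many $P$-orbits. By (i) and (ii), Lemma~\ref{traces} applies to the family of all sets $\Lambda(C)$ different from $\Lambda$, and we let $N$ be the negligible set it provides.

If a positive power of $k\in K\setminus N$ preserves $C$, then $k^\pm\in\Lambda(C)$, and therefore $\Lambda(C)=\Lambda$. So $\Lambda(yC)=\Lambda$ for all $y\in K$, and $d(yC,P)\leqslant R$ by (i). \epf

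Theorem A is the case $E=E_0=G$ of the following statement.

\begin{thm}\label{main}
Let $E$ be a group with a finite index subgroup $E_0$ which is a subgroup of a graph product $G$ of hyperbolic groups. Let $H_1\leqslant E$ be such that $H=H_1\cap E_0$ is quasiconvex in $G$. Then every subgroup $H_2\leqslant E$ has an $H_1$-generic element.
\end{thm}

\pf Write $E=t_1E_0\cup\dots\cup t_mE_0$. By Lemma~\ref{tame}, $H_2$ has a finite index subgroup $K$ such that all $K^{t_i}$ lie in $E_0$ and are tame. For each $i$ and $v$, Proposition~\ref{onevertex} gives a parabolic subgroup $P_{i,v}$ and a negligible set $N_{i,v}\subseteq K^{t_i}$. By Lemma~\ref{union}, there is $h\in K$ with $h^{t_i}\notin N_{i,v}$ for all $i$ and $v$.

Suppose that $(h^n)^g\in H_1$, where $n\geqslant1$ and $g=t_ix$ with $x\in E_0$. Then $(h^n)^g\in H$, so $(h^{t_i})^n$ preserves $xH$. Hence the cosets $yxH$, $y\in K^{t_i}$, are at bounded distance from each $P_{i,v}$. By Lemma~\ref{helly}, they are at bounded distance from $\bigcap_vP_{i,v}$. This intersection is parabolic and is killed by every $\rho_{\{v\}}$, so it is trivial. Thus all these cosets meet one finite ball, and there are only finitely many of them. Therefore a finite index subgroup of $K^{t_i}$ preserves $xH$. This means that $g$ conjugates a finite index subgroup of $K$ into $H_1$. \epf

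\section{Passing to finite extensions of right-angled Artin groups}

Our aim is to prove that $A\rtimes F$ has DC. We begin with $A$ itself. The use of double cosets below is known, compare~\cite{M3}.

\begin{lem}\label{DCraag}
A right-angled Artin group $A$ has DC.
\end{lem}

\pf Let $\varphi,\psi:K\to A$. For $Y\subseteq K$, let $\widehat T(Y)$ be the set of $x\in\hA$ with $\varphi(k)x=x\psi(k)$ for all $k\in Y$. The set $T(Y)=\widehat T(Y)\cap A$ is empty or a left coset of the convex subgroup $C_A(\psi(Y))$. We show that it is dense in $\widehat T(Y)$. Let $\gamma\in\widehat T(Y)$, and let $N$ be a finite index normal subgroup of $A$.

First let $Y=\{k\}$. Write $\gamma=\nu a$ with $\nu\in\overline N$ and $a\in A$. The elements $\varphi(k)$ and $a\psi(k)a^{-1}=\varphi(k)^\nu$ lie in $\langle\varphi(k)\rangle N$, which is CS by Theorem~\ref{raag}(1). So $\varphi(k)^\nu=\varphi(k)^z$ for some $z\in N$, and $za\in T(Y)\cap\gamma\overline N$.

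Next let $Y=Y_1\cup Y_2$, where the claim holds for $Y_1$ and $Y_2$. Then $T(Y_i)\cap\gamma\overline N=x_iM_i$ for some $x_i$, where $M_i=C_A(\psi(Y_i))\cap N$, and $\gamma\in x_i\overline{M_i}$. By Theorem~\ref{raag}(2), $x_1^{-1}x_2\in\overline{M_1}\,\overline{M_2}\cap A=M_1M_2$. So $x_1M_1\cap x_2M_2\neq\emptyset$, as required.

This proves the claim for finite $Y$. Finally, suppose that $\widehat T(K)\neq\emptyset$, and choose a finite $Y$ with $C_A(\psi(Y))=C_A(\psi(K))$. For finite $Y'\supseteq Y$, the set $T(Y')$ is nonempty and hence equals $T(Y)$. So $T(K)=T(Y)$, and the closure of this set contains $\widehat T(K)$. \epf

The main step concerns fixed points of graph automorphisms. Let a finite group $B$ act on $\Gamma$. If an orbit $O\subseteq V$ is a clique, put $w_O=\prod_{v\in O}v$. Let $D_B$ be the closed subgroup of $\hA$ generated by these elements. It lies in the fixed subgroup $\hA^B$.

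\begin{prop}\label{fixed}
We have $\hA^B=D_B$.
\end{prop}

The proof needs three lemmas. The retractions $\rho_I$ extend to $\hA\to\hA_I$ and satisfy $\rho_I\rho_J=\rho_{I\cap J}$. In particular, $\hA_I\cap\hA_J=\hA_{I\cap J}$.

Let $\Gamma^B$ be the graph whose vertices are the $B$-orbits that are cliques, two of them being adjacent if their union is a clique.

\begin{lem}\label{inject}
The map $\iota:\widehat{A(\Gamma^B)}\to D_B$, $O\mapsto w_O$, is an isomorphism.
\end{lem}

\pf We prove injectivity by induction on $|V|$. There is nothing to prove if $\Gamma^B$ is empty. Let $O$ be a vertex of $\Gamma^B$, let $u\in O$, and put $I=V\setminus O$. Let $P_0$ be the closed subgroup of $\widehat{A(\Gamma^B)}$ generated by the vertices other than $O$, and $P_1$ the one generated by the neighbours of $O$. Write $\mathbf F(\Omega)$ for the free profinite group on a profinite space $\Omega$. Then
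$$\widehat{A(\Gamma^B)}=\mathbf F(P_0/P_1)\rtimes P_0,\qquad \hA_{I\cup\{u\}}=\mathbf F(\hA_I/\hA_{I\cap\lk u})\rtimes\hA_I,$$
where the trivial cosets correspond to $O$ and to $u$. Indeed, in each equality both sides have the same continuous homomorphisms to finite groups.

The map $\rho_{I\cup\{u\}}\iota$ respects these decompositions, and it is injective on $P_0$ by induction. An embedding of profinite spaces induces an embedding of free profinite groups, since a continuous map from a closed subspace to a finite group extends to the whole space. So it remains to check that $P_0/P_1\to\hA_I/\hA_{I\cap\lk u}$ is injective.

Let $x\in P_0$ and $\iota(x)\in\hA_{\lk u}$. Being fixed by $B$, the element $\iota(x)$ lies in $\hA_J$, where $J=\bigcap_{v\in O}\lk v$. The set $J$ is $B$-invariant, and the vertices of $\Gamma^B$ contained in it are the neighbours of $O$. Hence $\iota(x)=\rho_J\iota(x)\in\iota(P_1)$, and $x\in P_1$. \epf

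A {\it wall of type $u$} is a pair $(u,g\hA_{\lk u})$ with $g\in\hA$. The walls of type $u$ form a profinite space $\Omega_u=\hA/\hA_{\lk u}$, whose base point we denote by $e_u$. Two walls {\it meet} if their types are equal or adjacent and their cosets intersect. The group $B$ acts on walls, and we call a wall {\it good} if it meets all its $B$-translates.

\begin{lem}\label{good}
If $\omega$ is a good wall of type $u$, then $Bu$ is a clique and $\omega\in\hA^Be_u$.
\end{lem}

\pf The first claim is clear. Consider three pairwise intersecting left cosets $C_i$ of subgroups $\hA_{I_i}$. We show that they have a common point. We may assume that $1\in C_1\cap C_2$. Take $g\in C_1\cap C_3$ and $g'\in C_2\cap C_3$, so that $g=g'z$ with $z\in\hA_{I_3}$. Then $g=\rho_{I_1}(g')\rho_{I_1}(z)$, and hence $\rho_{I_1}(g')$ lies in all three cosets. A nonempty intersection of two such cosets is again such a coset, so by induction the same holds for any finite number of them.

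Thus the cosets of the walls $b\omega$, $b\in B$, intersect in a $B$-invariant coset of $\hA_J$, where $J=\bigcap_b\lk(bu)$. This coset has exactly one point in $\ker\rho_J$. As $J$ is $B$-invariant, that point is fixed by $B$. \epf

Let $p$ be a prime. For a profinite space $\Omega=\varprojlim\Omega_i$ with $\Omega_i$ finite, put $\FF_p[[\Omega]]=\varprojlim\FF_p[\Omega_i]$. Its elements are the finitely additive $\FF_p$-valued measures on the clopen subsets of $\Omega$. The {\it support} of $\mu$ is the least closed set $\Omega'$ with $\mu\in\FF_p[[\Omega']]$. We use the continuous map $c_u:\hA\to\FF_p[[\Omega_u]]$ defined by
$$c_u(u)=e_u,\qquad c_u(v)=0\quad(v\in V\setminus\{u\}),\qquad c_u(gg')=c_u(g)+g\,c_u(g').$$
It exists because $\lk u$ fixes $e_u$, so that these formulas define a homomorphism from $A$ to the profinite group $\FF_p[[\Omega_u]]\rtimes\hA$. For $g\in A$ it counts, with signs, the walls of type $u$ between $1$ and $g$.

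The next lemma takes the place of the cohomological argument for elements of prime order in~\cite{MZ}. Its proof uses a truncated Magnus expansion.

\begin{lem}\label{magnus}
Let $B=\langle b\rangle$ have order $p$ and let $w\in\hA^B$. Then all walls in the support of $c_u(w)$ are good.
\end{lem}

\pf Let $Q$ be a quotient of $\hA$ by a $B$-invariant open normal subgroup, and let $Q_I$ be the image of $\hA_I$. Define walls $(v,qQ_{\lk v})$ of $Q$, meeting and goodness as before. Good walls map to good walls. By compactness, a wall of $\hA$ which is not good maps to a wall which is not good in some $Q$, and then no wall above this image is good. So it suffices to prove, for every $Q$, that a wall $\omega$ of $Q$ of type $u$ which is not good has coefficient $0$ in the image of $c_u(w)$.

The walls $\omega_i=b^i\omega$, $i\in\mathbb Z/p$, are distinct. Take the monoid generated by letters $z_i$, where $z_i$ and $z_j$ commute if $\omega_i$ and $\omega_j$ meet. Let $R$ be its monoid algebra over $\FF_p$, modulo all monomials with a repeated letter. This is a finite ring, and $b$ acts on it by $z_i\mapsto z_{i+1}$. For $q\in Q$ and $v\in V$ put
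$$\theta(q,v)=\begin{cases}1+z_i&\text{if } (v,qQ_{\lk v})=\omega_i,\\ 1&\text{if this wall is none of the } \omega_i.\end{cases}$$
If $v$ and $v'$ are adjacent, then $\theta(qv',v)=\theta(q,v)$, and this element commutes with $\theta(q,v')$. Hence $v\mapsto(\theta(\cdot,v),v)$ defines a homomorphism from $\hA$ to the finite wreath product $R^\times\wr Q$. In other words, $\theta$ extends continuously to $Q\times\hA$ with
$$\theta(q,gg')=\theta(q,g)\,\theta(qg,g').$$

Two identities now follow by checking them on generators. First, $\theta(b(q),b(g))=b(\theta(q,g))$. Second, the image of $\theta(q,g)$ in the commutative ring $\FF_p[z_0,\dots,z_{p-1}]/(z_i^2)$ is $\prod_i(1+n_iz_i)$, where $n_i$ is the coefficient of $\omega_i$ in the image of $c_{b^iu}(g)$ translated by $q$.

Take $q=1$ and $g=w$. Then $\theta(1,w)$ is $b$-invariant, so all $n_i$ equal $n_0$. Hence $n_0^p$ is the sum of the coefficients in $\theta(1,w)$ of all monomials of degree $p$. None of these monomials is fixed by $b$. Indeed, the letters with which a monomial can begin commute pairwise; if this nonempty set of letters were $b$-invariant, then all letters would commute and $\omega$ would be good. So these monomials fall into orbits of size $p$, on which the coefficients are constant. Therefore $n_0^p=0$ and $n_0=0$. \epf

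{\it Proof of Proposition~\ref{fixed}.} We use induction on $|B|+|V|$, the cases $B=1$ and $V=\emptyset$ being trivial. Put $\Phi=\hA^B$.

Suppose that $B$ has a nontrivial proper normal subgroup $B'$. By induction and Lemma~\ref{inject}, $\hA^{B'}$ is the profinite completion of $A(\Gamma^{B'})$, and $B/B'$ acts on it by graph automorphisms. The orbits of $B/B'$ which are cliques in $\Gamma^{B'}$ correspond to the orbits of $B$ which are cliques in $\Gamma$. A second use of the induction hypothesis gives $\Phi=D_B$.

So let $B$ be simple. Fix $u\in V$ and $w\in\Phi$. We claim that, for a suitable $p$, all walls in the support of $c_u(w)$ are good. If $B$ is cyclic, this is Lemma~\ref{magnus}. Otherwise take any $p$, and let $b\in B$. By induction $w\in D_{\langle b\rangle}$. For a generator $w_O$ of this group, $c_u(w_O)$ equals $e_u$ if $u\in O$ and $0$ otherwise. Hence either $c_u(w)=0$, or $\langle b\rangle u$ is a clique and the support of $c_u(w)$ lies in $D_{\langle b\rangle}e_u$. Thus every wall in the support meets its $b$-translate, and the claim is proved.

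Let $o$ be the base point of $\Sigma=\hA/\hA_{V\setminus\{u\}}$. Define a continuous linear map $\partial:\FF_p[[\Omega_u]]\to\FF_p[[\Sigma]]$ by $\partial(ge_u)=guo-go$. Checking on generators gives $\partial c_u(g)=go-o$ for all $g\in\hA$. Put $O=Bu$. The stabilizer of $o$ in $\Phi$ is $(\hA_{V\setminus O})^B$, and by induction it lies in $D_B$.

If $O$ is not a clique, then $c_u(w)=0$ by Lemma~\ref{good}. So $wo=o$ and $w\in D_B$. If $O$ is a clique, the same lemma gives $c_u(w)\in\FF_p[[\Phi e_u]]$. For $g\in\Phi$ we have $\partial(ge_u)=gw_Oo-go$. This element is killed by the linear map induced by the continuous map $\Phi o\to\Phi/D_B$, $go\mapsto gD_B$. By continuity, $\partial c_u(w)=wo-o$ is killed too. Hence $w\in D_B$. \epf

The reduction to a centralizer in the next proof follows the idea of a criterion of Chagas and Zalesskii, recalled in~\cite[Section 2]{MZ}.

\begin{thm}\label{DC}
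If a finite group $F$ acts on $\Gamma$, then $A\rtimes F$ has DC.
\end{thm}

\pf Let $\varphi,\psi:K\to A\rtimes F$, and let $\gamma\in\hA\rtimes F$ be a conjugator. After conjugating $\psi$ by an element of $F$, we may assume that $\gamma\in\hA$. Then $\varphi(k)$ and $\psi(k)$ have the same image $f_k\in F$. So $K$ acts on the set $\hA$ by
$$k\cdot x=\varphi(k)\,x\,\psi(k)^{-1},$$
preserving $A$ and fixing $\gamma$. We must approximate $\gamma$ by fixed points in $A$. Conjugating $\varphi$ or $\psi$ by an element of $A$ only translates the fixed set.

Let $K_0$ be the kernel of $k\mapsto f_k$. By Lemma~\ref{DCraag}, $K_0$ fixes a point of $A$, and we may assume that it fixes $1$. Then its fixed set in $A$ is $Z=C_A(\psi(K_0))$, and by the same lemma its fixed set in $\hA$ is $\overline Z$. By Theorem~\ref{raag}(3), after a further conjugation, $Z=M\times A_I$ with $M$ free abelian. Enlarging $M$, we arrange that no vertex of $I$ is adjacent to all the others. Then $A_I$ has trivial centre and $M$ is the centre of $Z$. By Lemma~\ref{retract}, $\overline Z=\widehat M\times\hA_I$.

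If a conjugate of $A_J$ contains $[Z,Z]=[A_I,A_I]$, then $J\supseteq I$, as one sees by retracting onto the free groups generated by pairs of non-adjacent vertices of $I$. If this conjugate also lies in $A_I$, then applying $\rho_I$ shows that it equals $A_I$. By Theorem~\ref{parab}, $A_I$ is therefore the least parabolic subgroup containing $[Z,Z]$.

The group $\psi(K)$ normalizes $Z$, and hence both $M$ and $A_I$. Since $k\cdot x=(k\cdot1)\,\psi(k)x\psi(k)^{-1}$, the action of the finite group $B=K/K_0$ on $\overline Z$ is the product of an action on $\widehat M$ and an action on $\hA_I$. We treat them separately.

The fixed set in $\widehat M$ is the set of solutions of a finite system of linear equations with integer coefficients. Smith normal form reduces the system to equations $mx=n$ in separate variables. For each of these, the integer solutions are dense among the solutions in $\widehat{\mathbb Z}$.

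For the second factor, write $\psi(k)=af_k$. Abelianizing shows that $f_k(I)=I$, and applying $\rho_I$ shows that $\psi(k)$ acts on $A_I$ in the same way as $\rho_I(a)f_k$. So the action has the form
$$x\mapsto a_k\,f_k(x)\,b_k^{-1},\qquad a_k,b_k\in A_I.$$
The elements $a_k,b_k$ are unique, because $A_I$ has trivial centre. Consequently $x\mapsto a_kf_k(x)$ and $x\mapsto b_kf_k(x)$ are actions of $B$ on the CAT(0) cube complex of $A_I$. Each fixes a point, hence preserves a cube, and hence fixes the unique vertex of this cube at which all its edges point outwards. Let $s,t\in A_I$ be such fixed vertices for the two actions. In the coordinate $y=s^{-1}xt$, the action on $\hA_I$ becomes $y\mapsto f_k(y)$. By Proposition~\ref{fixed}, its fixed points in $A_I$ are dense among those in $\hA_I$. \epf

\section{Appendix: A counterexample in a product of two trees}

For $a\in\FF_2^5$ we write $a=(a_1,\dots,a_5)$, and we put $\mathbf e=(1,0,0,0,0)$. Let $G$ be the group with {\it horizontal} generators $x_a$ $(a\in\FF_2^5)$, {\it vertical} generators $t_0,t_1$ and $s_\pi$ (for all permutations $\pi$ of $\FF_2^5$), and relations
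$$x_a\,s_\pi=s_\pi\,x_{\pi(a)},\qquad x_a\,t_{q+a_2}=t_q\,x_{a+q\mathbf e}\quad(q\in\FF_2).$$
Each relation has the form $xy'=yx'$ with $x,x'$ horizontal and $y,y'$ vertical. Prescribing one of $x,x'$ and one of $y,y'$ singles out exactly one relation. So the link of the presentation complex is a complete bipartite graph, and its universal cover is a product of two regular trees, see~\cite{BM,W1}. In particular, $G$ is torsion-free, and each set of horizontal generators freely generates a convex, isometrically embedded subgroup. Put
$$H_2=\langle x_{(0,0,0,\alpha)}\mid\alpha\in\FF_2^2\rangle,\qquad H_1=\langle x_{(0,0,0,\alpha)}\mid\alpha\in\FF_2^2\setminus\{0\}\rangle.$$

Let $\Delta$ be a circle subdivided into finitely many edges, each oriented in one of the two directions, and let $\mathcal E$ be the set of these edges. Reading a labelling $\ell:\mathcal E\to\FF_2^5$ around $\Delta$ gives a cyclic word in the letters $x_a^{\pm1}$, and so a conjugacy class $[\ell]$ in $G$. We write $\ell=(\ell_1,\ell_2,\ell_3,c)$, where $\ell_i:\mathcal E\to\FF_2$ and $c:\mathcal E\to\FF_2^2$. For an $\FF_2$-valued function $q$ on the vertices, let $q^-(e)$ and $q^+(e)$ be its values at the initial and the terminal vertex of $e$, and put $\delta q=q^-+q^+$. By the defining relations, the following moves do not change $[\ell]$:
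\begin{enumerate}
\item[(M1)] apply one permutation of $\FF_2^5$ to all labels;
\item[(M2)] if $\ell_2=\delta q$, add $q^-$ to $\ell_1$.
\end{enumerate}

Call $c:\mathcal E\to\FF_2^2$ {\it aperiodic} if the word read from $(0,0,0,c)$ is cyclically reduced and is not a proper power. The next proof uses $\ell_1,\ell_2,\ell_3$ as three registers with arbitrary contents, an idea borrowed from reversible computation~\cite{BC}.

\begin{lem}\label{registers}
If $c$ is aperiodic, then $[\ell_1,\ell_2,\ell_3,c]$ does not depend on $\ell_1,\ell_2,\ell_3$.
\end{lem}

\pf Let $\mathcal W$ be the vector space of all $f:\mathcal E\to\FF_2$ such that $[\ell_1+f,\ell_2,\ell_3,c]=[\ell_1,\ell_2,\ell_3,c]$ for all $\ell_1,\ell_2,\ell_3$. By (M1), such an $f$ may also be added to $\ell_2$ or $\ell_3$, and $\mathcal W$ contains every function that factors through $c$. We prove two closure properties.

{\it If $f,f'\in\mathcal W$, then $ff'\in\mathcal W$.} Adding $\ell_2\ell_3$ to $\ell_1$ is a move (M1). Perform it four times, with the second and third registers changed successively to $(\ell_2+f,\ell_3)$, $(\ell_2+f,\ell_3+f')$, $(\ell_2,\ell_3+f')$ and $(\ell_2,\ell_3)$. In total, $ff'$ is added to $\ell_1$.

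{\it If $\delta q\in\mathcal W$, then $q^-,q^+\in\mathcal W$.} The image of $\delta$ consists of the functions with sum zero, so it contains one of $\ell_2,\ell_3,\ell_2+\ell_3$. After a linear change of these two registers, to be undone at the end, we have $\ell_2=\delta q_0$. Apply (M2) with $q_0$, add $\delta q$ to $\ell_2$, apply (M2) with $q_0+q$, and add $\delta q$ to $\ell_2$ again. In total, $q^-$ is added to $\ell_1$. So $q^-\in\mathcal W$ and $q^+=q^-+\delta q\in\mathcal W$.

By the first property, $\mathcal W$ is the algebra of all functions constant on the blocks of some partition of $\mathcal E$. Glue together the edges in each block, respecting orientations, and call the resulting graph $\overline\Delta$. It has $\dim\mathcal W$ edges. The kernel and the cokernel of $\delta$ are one-dimensional, so $\delta^{-1}(\mathcal W)$ has dimension at least $\dim\mathcal W$. By the second property, the functions in $\delta^{-1}(\mathcal W)$ descend to the vertices of $\overline\Delta$. Hence $\overline\Delta$ has at least as many vertices as edges.

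The labelling $c$ descends to $\overline\Delta$ and is cyclically reduced. So $\Delta\to\overline\Delta$ is locally injective, and all vertices of $\overline\Delta$ have degree at least $2$. By the count above, all degrees equal $2$, and $\Delta\to\overline\Delta$ is a covering of circles. It has degree one, because the word of $c$ is not a proper power. Thus $\mathcal W$ contains all functions. \epf

\begin{thm}\label{counter}
The group $H_2$ is elementwise conjugate into $H_1$, but no finite index subgroup of $H_2$ is conjugate into $H_1$. The images of $H_1$ and $H_2$ coincide in every finite quotient of $G$.
\end{thm}

\pf Let $c,c'$ be two aperiodic labellings of the same $\Delta$. Storing $c'$ in the second and third registers, we obtain from Lemma~\ref{registers} and (M1) that
$$[0,0,0,c]=[0,c',c]=[0,c,c']=[0,0,0,c'].\eqno{(8.1)}$$
Each nontrivial element of $H_2$ is conjugate to a power of an element read from an aperiodic labelling $c$ of some $\Delta$. Label one edge of $\Delta$ by a nonzero vector of $\FF_2^2$, and the remaining edges alternately by the other two nonzero vectors. This labelling $c'$ is aperiodic and its word lies in $H_1$. So (8.1) proves the first claim.

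A finite index subgroup of $H_2$ has at least $\kappa\,7^n$ elements of length at most $n$, for some $\kappa>0$. The group $H_1$ has $O(5^n)$ such elements. Conjugation by $g$ changes lengths by at most $2|g|$, and the second claim follows.

Finally, let $x,y$ be distinct generators of $H_2$, and let $m\geqslant2$ be a multiple of the order of a finite quotient of $G$. By (8.1), $x^{m+1}y^{m-1}$ is conjugate to $x^my^m$, which is trivial in this quotient. Hence $x$ and $y$ have the same image. \epf

In particular, $G$ is not residually finite. The first lattices in products of trees with this property are due to Wise~\cite{W1} and to Burger and Mozes~\cite{BM}.

\medskip
\noindent
{\bf Questions.} {\bf (1)} Does DC hold for every finite extension of the fundamental group of a compact special cube complex, even if the extension cannot be cubulated?

{\bf (2)} Can elementwise conjugacy into a convex subgroup fail to imply virtual conjugacy in a residually finite cubulated group?

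\end{document}
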